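\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Riem}{\operatorname{Riem}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Lie}{\mathcal{L}}

\begin{document}

\title{Nonlinear Stability of Dark Energy Described by a Massive Spin-One Field on Spacetimes with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A massive spin-one field is coupled to Einstein-Cartan gravity through terms linear in its torsionful derivative. The resulting wave equations extend those proposed by Cardoso for dark energy, and they admit de Sitter solutions without a cosmological constant. Such a solution is proved to be nonlinearly stable to the future whenever the squared speed of its longitudinal mode is finite, positive and different from one. No symmetry is assumed, and space may be any closed oriented three-manifold. The perturbed spacetimes are future geodesically complete, and their curvature tends exponentially to that of de Sitter space. The theorem applies to the cubic generalized Proca models of dark energy, for which only homogeneous and linearized stability analyses seem to have been available. An explicit ghost-free and subluminal example is given in which the squared mass is positive and the acceleration is due to torsion.
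\end{abstract}

\section{Introduction}

The accelerated expansion of the universe \cite{Riess,Perl} has prompted many attempts to replace the cosmological constant by a dynamical field. One of them, due to Cardoso \cite{C1}, starts from the torsional version of the Infeld-van der Waerden spinor formalism \cite{C2}. In that formalism the contracted spin affinity contains a Maxwell potential and a second potential $A_\mu$, which is gauge invariant. Cardoso assigns the first to the microwave background, treats the second as a Proca field of dark energy, and derives wave equations for both (see also Ref.~\cite{C3}). Their solutions are not studied in Ref.~\cite{C1}, which thus leaves open whether the field can make the universe accelerate. We shall see that the linear equation adopted there cannot do so. Its torsion terms cancel, and its stress tensor satisfies the strong energy condition.

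A massive vector field can drive acceleration if it has derivative self-interactions, as in the generalized Proca theories of Tasinato \cite{Tas} and Heisenberg \cite{Hei}. Such interactions also arise from non-Riemannian connexions \cite{BHK,Ike}. De Felice \textit{et al}.\ \cite{DF1} showed that the de Sitter solutions of these theories attract nearby homogeneous isotropic solutions, and found the conditions under which short linear waves have no ghost or gradient instability. The models were compared with observations in Ref.~\cite{DF2}, and recent work on other vector couplings uses the same two stability tests \cite{DF3}. These tests do not control nonlinear inhomogeneous solutions. The difference matters, because interacting vector fields can lose hyperbolicity \cite{VZ,UCR}. For the related scalar theories, harmonic gauge generally fails to be strongly hyperbolic in weak fields \cite{Pap}, and local existence has been proved in other gauges at weak coupling \cite{Kov,KR}. On a self-accelerating solution, however, the interaction is as large as the other terms. Nonlinear stability of de Sitter expansion is known when the expansion is driven by a cosmological constant or a scalar potential \cite{Fri,Rin,RS}. We know of no such theorem for a self-accelerating massive vector field.

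In this paper we prove one. We keep the two fields of Ref.~\cite{C1}, let the metric and torsion be dynamical, and add two couplings that are linear in the torsionful derivative of $A_\mu$. Eliminating the torsion gives a cubic generalized Proca theory, and every such theory arises in this way near its de Sitter solutions. Let $c_L$ be the speed of the longitudinal mode on one of these solutions. We show that, if $0<c_L^2<\infty$ and $c_L^2\neq1$, then all sufficiently close initial data have future complete developments that approach de Sitter space locally. Since $c_L^2<0$ is already unstable in the linear theory \cite{DF1}, the only finite values left undecided are $c_L^2=0$ and $c_L^2=1$. We also show that every metric on every closed oriented three-manifold is, after a large dilation, the initial metric of such a development.

The main step is a formulation of the full equations whose principal symbol is block triangular. The longitudinal mode acts as a source for the gravitational and transverse modes, and this causes no loss of derivatives when their characteristic cones are separate. Several ingredients are borrowed. We remove second derivatives from the divergence of the vector equation as in Refs.~\cite{VZ,UCR}, and remove the Ricci tensor as in Ref.~\cite{DPSV}. We use the divergence cleaning of Ref.~\cite{Munz} and a wave gauge of the kind used in Refs.~\cite{Rin,RS}. The device of interpolating between a crude high-order estimate and a precise low-order one is taken from work on big bang singularities \cite{FRS}.

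The signature is $(-+++)$, and $8\pi G_{\mathrm{Newton}}=c=1$. The Levi-Civita derivative is $\nabla$, and $\widehat\nabla$ is a metric compatible derivative with torsion. The Proca field strength is $F=dA$, and the Maxwell field is a closed two-form $\widetilde F$. We put
\begin{equation*}
X=-\tfrac12A_\mu A^\mu,\qquad \theta=\nabla_\mu A^\mu ,
\end{equation*}
and a prime on a function denotes $d/dX$. All fields are smooth.

Section 2 gives the world field equations. Section 3 contains the wave equations, the de Sitter solutions and two examples. In Section 4 we construct the hyperbolic formulation and its energy estimate. The stability theorem is stated and proved in Section 5, and Section 6 describes what remains open.

\section{World Field Equations}

We vary the metric, the torsion and the two potentials in the action whose Lagrangian is
\begin{equation}
\begin{split}
L={}&\tfrac12\widehat R-\tfrac14\widetilde F_{\mu\nu}\widetilde F^{\mu\nu}-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac12m^2A_\mu A^\mu\\
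&+P(X)\widehat\nabla_\mu A^\mu+Q(X)A^\mu A^\nu\widehat\nabla_\mu A_\nu .
\end{split}\label{action}
\end{equation}
Here $\widehat R$ is the scalar curvature of $\widehat\nabla$, and $P$ and $Q$ are smooth for $X>0$. The last two terms are allowed by the gauge invariance of $A_\mu$ in the formalism of Ref.~\cite{C1}.

As usual in Einstein-Cartan theory \cite{Hehl}, the torsion is determined algebraically. Write $\widehat\nabla_\mu v^\nu=\nabla_\mu v^\nu+C_\mu{}^\nu{}_\rho v^\rho$, with $C_{\mu\nu\rho}=-C_{\mu\rho\nu}$, and split $C$ into trace, totally skew and remaining parts,
\begin{equation*}
C_{\mu\nu\rho}=\tfrac13(g_{\mu\nu}c_\rho-g_{\mu\rho}c_\nu)+C^{(1)}_{\mu\nu\rho}+C^{(2)}_{\mu\nu\rho}.
\end{equation*}
Then
\begin{equation*}
\widehat R=R+2\nabla_\mu c^\mu-\tfrac23c_\mu c^\mu-C^{(1)}\!\cdot C^{(1)}+\tfrac12C^{(2)}\!\cdot C^{(2)} .
\end{equation*}
Moreover $\widehat\nabla_\mu A^\mu=\theta+c_\mu A^\mu$ and $A^\mu A^\nu\widehat\nabla_\mu A_\nu=-A^\mu\nabla_\mu X$. Varying $C$ therefore gives
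\begin{equation}
C^{(1)}=C^{(2)}=0,\qquad c_\mu=\tfrac32P(X)A_\mu .\label{torsion}
\end{equation}
After substitution, the mass term, the two couplings and the torsion part of $\frac12\widehat R$ add up to $K(X)+G(X)\theta$ and a divergence, where
\begin{equation}
K=m^2X-\tfrac32XP^2,\qquad G'=P'+Q .\label{KG}
\end{equation}
This is the cubic generalized Proca Lagrangian. Conversely, Eq.~(\ref{KG}) can be solved for $P$ and $Q$ near any $X>0$ at which $K<0$. We may thus regard $K$ and $G$ as arbitrary.

Define
\begin{equation}
\M=K'+G'\theta,\qquad J_\nu=\M A_\nu+\nabla_\nu G ,\label{J}
\end{equation}
and let $\Theta^{\rm em}$ be the sum of the Maxwell stress tensors of $F$ and $\widetilde F$. Variation of the metric gives the stress tensor
\begin{equation*}
\Theta_{\mu\nu}=\Theta^{\rm em}_{\mu\nu}+\M A_\mu A_\nu+2A_{(\mu}\nabla_{\nu)}G+(K-A^\rho\nabla_\rho G)g_{\mu\nu},
\end{equation*}
whose trace reverse is
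\begin{equation}
S_{\mu\nu}=\Theta^{\rm em}_{\mu\nu}+\M(A_\mu A_\nu+Xg_{\mu\nu})+2A_{(\mu}\nabla_{\nu)}G-Kg_{\mu\nu}.\label{S}
\end{equation}
The field equations are
\begin{equation}
R_{\mu\nu}=S_{\mu\nu},\qquad \nabla^\mu F_{\mu\nu}=J_\nu,\qquad \nabla^\mu\widetilde F_{\mu\nu}=0 .\label{field}
\end{equation}
For any $g$ and $A$, with $F=dA$ and $\widetilde F$ a Maxwell solution, differentiation gives the identity
\begin{equation}
\nabla^\mu\Theta_{\mu\nu}=(\nabla^\mu J_\mu)A_\nu+F_\nu{}^\rho(\nabla^\mu F_{\mu\rho}-J_\rho).\label{noether}
\end{equation}

The field equations (12) and (13) of Ref.~\cite{C1} contain the torsion explicitly. By Eq.~(11) of that paper, however, these terms only convert the torsionful divergence into the Levi-Civita divergence. Apart from the signature, those equations are therefore the last two of Eqs.~(\ref{field}) with $P=Q=0$. In this case
\begin{equation*}
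S_{\mu\nu}=\Theta^{\rm em}_{\mu\nu}+m^2A_\mu A_\nu ,
\end{equation*}
so $R_{\mu\nu}v^\mu v^\nu\geq0$ for every causal $v$. By Raychaudhuri's equation, no irrotational geodesic congruence can then expand at an accelerating rate. Some change in the linear theory is thus necessary.

\section{Wave Equations}

The exterior derivative of the Proca equation has the source $dJ=\M F+d\M\wedge A$. For comparison with Ref.~\cite{C1}, we attach two-component spinors to the metric $-g$ in the next formula, and let $\psi_{AB}=-\nabla_{(A}^{C'}A_{B)C'}$ be the unprimed part of $F$. The spinor form of the Hodge Laplacian \cite{PR} gives
\begin{equation}
(\square+\tfrac43\varkappa+\M)\psi_{AB}-2\Psi_{AB}{}^{CD}\psi_{CD}=(\nabla_{(A}^{C'}\M)A_{B)C'} .\label{spinor}
\end{equation}
Here $\square$, the Weyl spinor $\Psi$ and the scalar $\varkappa$, which is a quarter of the Ricci scalar in the conventions of Ref.~\cite{C1}, belong to the torsionless connexion. For $P=Q=0$ we have $\M=m^2$, and Eq.~(\ref{spinor}) is the Levi-Civita form of the dark energy wave equation of that paper. In general the squared mass is replaced by the field $\M$, which depends on $\theta$. A separate equation is then needed for the longitudinal mode.

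It comes from $\nabla^\mu J_\mu=0$. We have
\begin{align*}
\nabla^\mu J_\mu&=\M\theta+(K''+G''\theta)A\cdot\nabla X+G''\nabla X\cdot\nabla X+G'(A\cdot\nabla\theta+\square X),\\
A\cdot\nabla\theta+\square X&=-\nabla^\mu A^\nu\nabla_\mu A_\nu-A^\nu\nabla^\mu F_{\mu\nu}-R_{\mu\nu}A^\mu A^\nu ,
\end{align*}
where the second line follows by commuting derivatives. Using Eqs.~(\ref{J}) and (\ref{S}), we obtain the identity
\begin{equation}
\nabla^\mu J_\mu=\mathcal C-G'\left[A^\nu(\nabla^\mu F_{\mu\nu}-J_\nu)+A^\mu A^\nu(R_{\mu\nu}-S_{\mu\nu})\right],\label{divJ}
\end{equation}
with
\begin{equation}
\begin{split}
\mathcal C={}&\M\theta+(K''+G''\theta)A\cdot\nabla X+G''\nabla X\cdot\nabla X\\
&-G'\big[\nabla^\mu A^\nu\nabla_\mu A_\nu+\Theta^{\rm em}_{\mu\nu}A^\mu A^\nu+2X(X-1)\M\\
&\qquad\quad+(1-4X)G'A\cdot\nabla X+2XK\big].
\end{split}\label{C}
\end{equation}
Every solution thus satisfies $\mathcal C=0$. We regard $\mathcal C$ as a function of $g$, $A$, $\nabla A$, $F$ and $\widetilde F$, with $F$ an independent argument and $\nabla_\mu X=-A^\nu\nabla_\mu A_\nu$. If $\nabla_\mu A_\nu$ is changed by $y\,\xi_\mu\xi_\nu$, the terms in $y^2$ cancel. Hence $\mathcal C$ is affine in $\partial_tA_0$ in any coordinate system. Put
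\begin{equation*}
Z^{\mu\nu}=\partial\mathcal C/\partial(\nabla_\mu A_\nu).
\end{equation*}

The fields
\begin{equation*}
g=-dt^2+e^{2Ht}\delta_{ij}dx^idx^j,\qquad A^\mu=\varphi_*\delta^\mu_0,\qquad \widetilde F=0,
\end{equation*}
with constants $H,\varphi_*>0$, solve Eqs.~(\ref{field}) exactly when
\begin{equation}
3H^2=-K,\qquad K'+3H\varphi_*G'=0\qquad\text{at }X=X_*=\tfrac12\varphi_*^2 .\label{dS}
\end{equation}
We call such a solution a \emph{condensate}. On it, $\M=0$, $\nabla X=0$ and $\theta=3H\varphi_*$, while $\nabla_\mu A_\nu$ is $H\varphi_*$ times the spatial metric. Differentiating Eq.~(\ref{C}) there gives
\begin{equation*}
\begin{split}
Z^{\mu\nu}={}&G'\theta g^{\mu\nu}-(K''+G''\theta)A^\mu A^\nu-2G'\nabla^\mu A^\nu\\
&+G'^2\left[2X(1-X)g^{\mu\nu}+(1-4X)A^\mu A^\nu\right].
\end{split}
\end{equation*}
In an orthonormal frame this is $\operatorname{diag}(-Z_0,Z_1,Z_1,Z_1)$, where
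\begin{align}
Z_0&=3H\varphi_*G'+2X_*(K''+3H\varphi_*G'')+6X_*^2G'^2,\label{Z0}\\
Z_1&=H\varphi_*G'+2X_*(1-X_*)G'^2 .\label{Z1}
\end{align}
We define $c_L^2=Z_1/Z_0$. This agrees with the scalar speed of the linear theory, given in Eq.~(3.25) of Ref.~\cite{DF2}. The no-ghost quantity $q_S$ of that paper equals $4X_*Z_0$. Our standing hypothesis is
\begin{equation}
Z_0\neq0,\qquad c_L^2>0,\qquad c_L^2\neq1 .\label{hyp}
\end{equation}

As a first example, take $m>0$ and the cubic couplings
\begin{equation}
P=\sqrt2\,mX,\qquad Q=\left(\tfrac{4}{\sqrt3}-\sqrt2\right)m .\label{example}
\end{equation}
Then $K=m^2(X-3X^3)$ and $G'=4m/\sqrt3$. Equations (\ref{dS})-(\ref{Z1}) give
\begin{equation*}
X_*=1,\qquad H^2=\tfrac23m^2,\qquad Z_0=4m^2,\qquad c_L^2=\tfrac23 .
\end{equation*}
This condensate is ghost-free and subluminal, and the linearization of the theory at $A=0$ is the ordinary Proca equation of mass $m$. If the torsion were set to zero in the same Lagrangian, we would have $K=m^2X>0$, and no condensate would exist. The Jacobian of Eqs.~(\ref{dS}) is a non-zero multiple of $Z_0$ (see Eq.~(\ref{jac})), so these properties persist for nearby couplings.

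As a second example, take the power laws $K=-b_2X^{p_2}$ and $G=b_3X^{p_3}$ of Refs.~\cite{DF1,DF2}, with positive constants and $p_2<1+2p_3$. A condensate then has
\begin{equation*}
Z_0=\frac{3p_2H^2}{X_*}(1+2p_3-p_2),\qquad c_L^2=\frac{1-p_2+p_2/X_*}{3(1+2p_3-p_2)} .
\end{equation*}
For $p_2=1$, the hypothesis (\ref{hyp}) holds unless $X_*=1/(6p_3)$.

\section{Calculational Techniques}

Let $\Sigma$ be a closed oriented three-manifold. On a time interval times $\Sigma$, write
\begin{equation*}
g=-N^2dt^2+h_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt).
\end{equation*}
Let $n$ be the future unit normal to the slices, and let $k=\frac12\Lie_nh$. Split $A=\varphi n+a$ with $a$ tangential, and put $E_i=F_{i\mu}n^\mu$ and $B=\curl a$. The electric and magnetic parts of $\widetilde F$ are $\widetilde E$ and $\widetilde B$. In $\nu=-J_\mu n^\mu$ the normal derivative of $\varphi$ cancels, leaving
\begin{equation}
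\nu=\varphi K'+G'\left[\varphi(\varphi\tr k+\dv_ha)-a\cdot(E+d\varphi)-k(a,a)\right].\label{nu}
\end{equation}
The normal components of Eqs.~(\ref{field}) give the constraints
\begin{gather}
\dv_hE=-\nu,\qquad \dv_h\widetilde E=\dv_h\widetilde B=0,\label{gauss}\\
R_h+(\tr k)^2-|k|^2=2\left[\Theta^{\rm em}(n,n)+\varphi\nu-K+a\cdot dG\right],\label{ham}\\
\dv_hk-d\tr k=\Theta^{\rm em}(n,\cdot)-\nu a-\varphi\,dG .\label{mom}
\end{gather}
By \emph{initial data} we mean a solution $(h,k,\varphi,a,E,\widetilde E,\widetilde B)$ of these equations.

Fix a Riemannian metric $\gamma$ on $\Sigma$, with derivative $D$ and Laplacian $\Delta$. Sobolev norms $\|\cdot\|_j$ refer to $\gamma$, and constants may depend on $\gamma$, $K$, $G$ and the condensate. Let $\check\Gamma$ be the connexion of $-dt^2+\gamma$. Our gauge condition is $\zeta^\mu=0$, where
\begin{equation}
\zeta^\mu=g^{\alpha\beta}(\Gamma^\mu_{\alpha\beta}-\check\Gamma^\mu_{\alpha\beta})-3H\delta^\mu_0 .\label{gauge}
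\end{equation}
We now treat $F$ as an independent unknown, introduce four auxiliary scalars, and consider the reduced system
\begin{gather}
R_{\mu\nu}-\nabla_{(\mu}\zeta_{\nu)}=S_{\mu\nu},\label{r1}\\
\nabla^\mu F_{\mu\nu}=J_\nu+\nabla_\nu\chi_1,\qquad \nabla^\mu{}^*F_{\mu\nu}=\nabla_\nu\chi_2,\label{r2}\\
\nabla^\mu\widetilde F_{\mu\nu}=\nabla_\nu\chi_3,\qquad \nabla^\mu{}^*\widetilde F_{\mu\nu}=\nabla_\nu\chi_4,\label{r3}\\
\partial_tA_i=D_iA_0+F_{0i},\qquad \mathcal C=0 .\label{r4}
\end{gather}
At $t=t_0$ we take $N=1$, $\beta=0$ and $\chi_1=\dots=\chi_4=0$. We determine $\partial_tN$ and $\partial_t\beta$ from $\zeta=0$, and take everything else from the initial data.

A solution of this system solves Eqs.~(\ref{field}). Indeed, taking divergences shows that $\chi_2,\chi_3,\chi_4$ obey the wave equation. Their time derivatives vanish initially by Eq.~(\ref{gauss}) and $B=\curl a$, so they vanish identically. Thus $dF=0$, and $\widetilde F$ is a Maxwell field. The closed form $dA-F$ is annihilated by $\partial_t$ because of Eq.~(\ref{r4}). It is therefore independent of $t$, and hence zero. Equations (\ref{noether}) and (\ref{divJ}), with the contracted Bianchi identity, now give
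\begin{align*}
\square\chi_1&=-\nabla^\mu J_\mu=G'\left(A^\mu\nabla_\mu\chi_1+A^\mu A^\nu\nabla_\mu\zeta_\nu\right),\\
\square\zeta_\nu+R_{\nu\mu}\zeta^\mu&=-2(\nabla^\mu J_\mu)A_\nu-2F_\nu{}^\mu\nabla_\mu\chi_1 .
\end{align*}
This is a linear homogeneous wave system for $(\chi_1,\zeta)$. Its Cauchy data vanish by Eqs.~(\ref{gauss})-(\ref{mom}), so $\chi_1=0$ and $\zeta=0$.

We next put the reduced system in first-order form. A bar means that a tensor is split into time and space parts and multiplied by $e^{-Ht}$ for each lower spatial index and by $e^{Ht}$ for each upper one. Define
\begin{equation*}
\DD=e^{-Ht}D,\qquad p=\partial_t\bar g,\qquad q=\DD\bar g .
\end{equation*}
Let $U$ consist of $\bar g$, $p$, $q$, the two rescaled field strengths, the $\chi$'s and $\bar A$, minus their condensate values. The condensate value of $\bar h$ is taken to be $\gamma$. We evolve $\bar g$ and $q$ by $\partial_t\bar g=p$ and $\partial_tq=\DD p-Hq$, which preserves $q=\DD\bar g$.

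Since $Z_0\neq0$, Eqs.~(\ref{r4}) determine $\partial_t\bar A$ as a smooth function of $U$ and $\DD\bar A$ near zero. We insert this function in $J$ and $S$. The principal part of the left side of Eq.~(\ref{r1}) is $-\frac12g^{\alpha\beta}\partial_\alpha\partial_\beta g_{\mu\nu}$. The system therefore becomes
\begin{equation}
\partial_tU=\N(U,\DD U)+e^{-2Ht}r(x,U).\label{first}
\end{equation}
Here $r$ is linear in $\Riem\gamma$, and $\N$ is a smooth function built algebraically from its arguments and $\gamma$. Let $U^\flat$ denote all components of $U$ other than $\bar h-\gamma$. For flat $\gamma$, a condensate with any constant $\bar h$ is a solution. Hence
\begin{equation}
\N(U,0)=0\quad\text{and}\quad\M=0\qquad\text{whenever }U^\flat=0,\ \DD U=0 .\label{equil}
\end{equation}

Put $\N^i=\partial\N/\partial(\DD_iU)$. We claim that, for small $(U,\DD U)$ and $|\xi|=1$, the symbol $\N^i\xi_i$ is diagonalizable with real eigenvalues of constant multiplicity. Equations (\ref{r4}) contain no derivatives of any unknown except $A$, because the first derivatives of $g$ are among the unknowns. Placing $\bar A$ last, we have
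\begin{equation}
\N^i\xi_i=\begin{pmatrix}\mathsf L&\mathsf C\\0&\mathsf M\end{pmatrix}.\label{block}
\end{equation}
The $4\times4$ block $\mathsf M$ has characteristic polynomial proportional to
\begin{equation*}
\omega^2\left[\bar Z^{00}\omega^2+(\bar Z^{0i}+\bar Z^{i0})\xi_i\,\omega+\bar Z^{ij}\xi_i\xi_j\right].
\end{equation*}
It has two simple real eigenvalues near $\pm c_L$. Its kernel is the two-dimensional space $\bar A_0=0$, $\bar Z^{ij}\xi_i\bar A_j=0$. Thus $\mathsf M$ is diagonalizable.

The block $\mathsf L$ is a direct sum of ten wave blocks and two Maxwell blocks. In an orthonormal frame adapted to $n$, a Maxwell block has the principal part
\begin{equation*}
n(E)=\curl B+d\chi,\quad n(\chi)=\dv E,\quad n(B)=-\curl E+d\tilde\chi,\quad n(\tilde\chi)=\dv B,
\end{equation*}
up to the sign of the scalar $\tilde\chi$. This is symmetric. Since $\partial_t=Nn+\beta$, the block is diagonalizable and its only eigenvalues are
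\begin{equation*}
\omega_\pm=\bar\beta^i\xi_i\pm N|\xi|_{\bar h},
\end{equation*}
which are near $\pm1$. A wave block has rank two, and its range consists of the vectors $(\bar g,p,q)$ with $\bar g=0$ and $q$ parallel to $\xi$. On that range its eigenvalues are also $\omega_\pm$. Thus $\mathsf L$ is diagonalizable, and its restriction to its own range has only the eigenvalues $\omega_\pm$.

The coupling $\mathsf C$ enters only the equations for $p$ and the Maxwell variables. Its range therefore lies in the range of $\mathsf L$. Let $\mathsf Mv=\omega v$. By (\ref{hyp}) we have $\omega\neq\omega_\pm$, so $(\omega-\mathsf L)u=\mathsf Cv$ has a solution $u$ in the range of $\mathsf L$. Then $(u,v)$ is an eigenvector of (\ref{block}). These vectors and the eigenvectors of $\mathsf L$ form a basis, which proves the claim. The five spectral projectors $\Pi_\omega$ are smooth, and
\begin{equation*}
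\mathsf S=\sum_\omega\Pi_\omega^{T}\Pi_\omega
\end{equation*}
is a smooth positive matrix for which $\mathsf S\,\N^i\xi_i$ is symmetric. We extend it to be homogeneous of degree zero in $\xi$.

Equation (\ref{first}) is nonlinear in $\DD U$. To make it quasilinear, introduce $V=\DD U$ and $W=(U,V)$, and write
\begin{align*}
\partial_tU&=\N(U,V)+\N^i(\DD_iU-V_i)+e^{-2Ht}r,\\
\partial_tV_j&=\N^i\DD_iV_j+(\partial_U\N-H)V_j+\N^i[\DD_j,\DD_i]U+e^{-2Ht}\DD_jr .
\end{align*}
The commutator stands for its curvature term, and $\DD U$ is replaced by $V$ in $\DD_jr$. Subtraction shows that $d_j=V_j-\DD_jU$ satisfies a linear homogeneous system with principal part $\partial_td_j=\N^i\DD_id_j$. Hence $V=\DD U$ is preserved. We have reached the form
\begin{equation}
\partial_tW=e^{-Ht}\N^i(W)D_iW+f(W)+e^{-2Ht}f_1(x,e^{-Ht},W),\label{quasi}
\end{equation}
where $f(0)=0$, and $f_1$ is smooth and vanishes for flat $\gamma$.

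We use the following standard theorem \cite{Tay}. A quasilinear first-order system on a closed manifold with a smooth positive symmetrizer has a unique local smooth solution for smooth data. The solution continues as long as it is bounded in $C^2$ and its values stay in a compact subset of the domain of the symmetrizer. It follows that the Cauchy problem for Eqs.~(\ref{field}) has a unique local solution in our gauge for all data near the condensate.

It remains to find an energy estimate whose growth rate does not depend on the number of derivatives. Let $t_0\geq0$, and put
\begin{equation*}
\tau=t-t_0,\qquad \varepsilon_\gamma=e^{-2Ht_0}\|\Riem\gamma\|_{C^0},
\end{equation*}
assuming $\varepsilon_\gamma\leq1$. We claim that there are an integer $\ell\geq4$ and constants $0<\delta_0\leq1$ and $\Lambda>0$ with the following property. If $\|W\|_\ell\leq\delta_0$ on $[t_0,T)$, then on that interval
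\begin{equation}
\|W(t)\|_s\leq C_s\left(\|W(t_0)\|_s+\varepsilon_\gamma\right)e^{\Lambda\tau}\qquad\text{for every even }s\geq0 .\label{high}
\end{equation}
The constants $C_s$ are independent of $t_0$ and $T$.

To prove this, let $\mathcal T$ be a pseudodifferential operator with symbol $\mathsf S(W,\xi)^{1/2}$, cut off near $\xi=0$, and put
\begin{equation*}
\mathcal S=\mathcal T^*\mathcal T+(1-\Delta)^{-1/2},\qquad \mathcal P=\N^i(W)D_i .
\end{equation*}
Since $\mathcal T$ is elliptic, $\langle\mathcal Su,u\rangle$ is equivalent to $\|u\|_0^2$. The operators $\partial_t\mathcal S$ and $\mathcal S\mathcal P+\mathcal P^*\mathcal S$ have order zero, the latter because its first-order symbol cancels. The corresponding $L^2$ bounds involve only finitely many derivatives of $W$ and $\partial_tW$. By Eq.~(\ref{quasi}) they are uniform under $\|W\|_\ell\leq\delta_0$, once $\ell$ is large and $\delta_0$ is small. This fixes $\ell$ and $\delta_0$. For $s=0$, we obtain (\ref{high}) with some rate $\Lambda_0$ from $|f(W)|\leq C|W|$ and Gronwall's inequality.

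For even $s\geq2$, put $W_s=(1-\Delta)^{s/2}W$. Then
\begin{equation*}
\partial_tW_s=e^{-Ht}\mathcal PW_s+(\partial_Wf)W_s+\rho_s ,
\end{equation*}
and Moser's inequalities give
\begin{equation*}
\|\rho_s\|_0\leq C_s\left(e^{-Ht}\|W\|_s+\|W\|_{s-1}+\varepsilon_\gamma\right).
\end{equation*}
The middle term comes from $f(W)$: apart from $(\partial_Wf)W_s$, its derivatives contain at most $s-1$ derivatives on any factor, and $W$ is bounded in $C^1$. By interpolation, $C_s\|W\|_{s-1}\leq\|W_s\|_0+C_s'\|W\|_0$. The energy $\mathcal E_s=\langle\mathcal SW_s,W_s\rangle^{1/2}$ therefore satisfies
\begin{equation*}
\frac{d\mathcal E_s}{dt}\leq(\Lambda_1+C_se^{-Ht})\mathcal E_s+C_s(\|W\|_0+\varepsilon_\gamma),
\end{equation*}
with $\Lambda_1$ independent of $s$. Since $e^{-Ht}$ is integrable, (\ref{high}) follows with $\Lambda=1+\max(\Lambda_0,\Lambda_1)$.

\section{Global Solutions}

On each slice, let $\mathcal I(t)$ be the list consisting of $\varphi-\varphi_*$ and the rescaled versions of
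\begin{equation*}
h-e^{2Ht}\gamma,\quad k-Hh,\quad a,\quad E,\quad\widetilde E,\quad\widetilde B .
\end{equation*}
We can now state the main result.

\medskip
\noindent\textbf{Theorem.} \textit{Let a condensate satisfy (\ref{hyp}), and let $(\Sigma,\gamma)$ be a closed oriented Riemannian three-manifold. There are an integer $s$ and constants $\varepsilon_0,\vartheta,C>0$ such that, for every $t_0\geq0$, all initial data with
\begin{equation}
\varepsilon:=\|\mathcal I(t_0)\|_{s+2}+e^{-2Ht_0}\|\Riem\gamma\|_{C^0}\leq\varepsilon_0\label{small}
\end{equation}
develop into a smooth solution of Eqs.~(\ref{field}) on $[t_0,\infty)\times\Sigma$. The solution is unique in the gauge of Section 4 and has the following properties.}

\textit{(i) We have $\|\mathcal I(t)\|_{C^2}\leq C\varepsilon^\vartheta$ for all $t\geq t_0$, and $e^{-2Ht}h$ converges in $C^\infty$ to a Riemannian metric. If $c_L<1$, the longitudinal mode is subluminal everywhere.}

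\textit{(ii) For every $\eta<2$, the quantities
\begin{equation*}
X-X_*,\quad \M,\quad F,\quad\widetilde F,\quad R_{\mu\nu\rho\sigma}-H^2(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho})
\end{equation*}
are $O(e^{-\eta Ht})$, uniformly on $\Sigma$, in orthonormal frames adapted to $n$.}

\textit{(iii) All causal geodesics are future complete.}

\textit{For every $\gamma$ and all sufficiently large $t_0$, there are initial data with $h=e^{2Ht_0}\gamma$ that satisfy (\ref{small}).}
\medskip

For a flat torus the second term in (\ref{small}) vanishes, and the theorem asserts the stability of the condensate itself.

The proof starts by reducing the late-time equations to ordinary differential equations. Write $k=\kappa h+\sigma$ with $\sigma$ trace-free. Along with the constraints, we use the standard $3+1$ equations
\begin{align}
(\partial_t-\Lie_\beta)h&=2Nk,\label{eh}\\
(\partial_t-\Lie_\beta)\sigma^i{}_j&=-3N\kappa\sigma^i{}_j+\left[\operatorname{Hess}_hN-N\operatorname{Ric}_h+NS\right]^{{\rm tf}\;i}{}_j,\label{es}\\
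(\partial_t-\Lie_\beta)a&=-NE-d(N\varphi),\label{ea}\\
(\partial_t-\Lie_\beta)E^i&=-3N\kappa E^i+\curl(NB)^i+Nh^{ij}(\M a_j+D_jG),\label{eE}\\
(\partial_t-\Lie_\beta)B^i&=-3N\kappa B^i-\curl(NE)^i ,\label{eB}
\end{align}
where ``tf'' denotes the spatial trace-free part. The Maxwell pair obeys the last two equations without the source. With $\mu=(\det h/\det\gamma)^{1/2}$, the gauge condition reads
\begin{equation}
(\partial_t-\Lie_\beta)N=3N^2(\kappa-HN),\qquad \partial_t(\mu\beta^i/N)+D_j(N\mu g^{ij})=0 .\label{eN}
\end{equation}

Let $Y$ consist of $N-1$, $\sigma^i{}_j$, $\bar\beta$, the four rescaled electric and magnetic one-forms, and $\bar a-\bar E/H$. It is a smooth function of $U$ that vanishes when $U^\flat=0$. Collect the gradient terms in
\begin{equation*}
\R=(\DD U,\ e^{-2Ht}\Riem\gamma).
\end{equation*}
The symbol $O(Y^2+\R)$ denotes a finite sum of terms, each of which is a smooth function of $W$ times either two components of $Y$ or one component of $\R$. The symbol $O(Y+\R)$ is defined likewise. The rescaled curvature of $h$, and all rescaled spatial derivatives in Eqs.~(\ref{nu})-(\ref{ham}) and (\ref{eh})-(\ref{eN}), are $O(\R)$.

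Equations (\ref{nu})-(\ref{ham}) say that the two functions
\begin{equation*}
\nu_0=\varphi(K'+3\varphi\kappa G'),\qquad 3\kappa^2+K,
\end{equation*}
evaluated at $X=\varphi^2/2$, are $O(Y^2+\R)$. Both vanish at $(\varphi_*,H)$, where their Jacobian with respect to $(\varphi,\kappa)$ is
\begin{equation}
\det\begin{pmatrix}Z_0-6X_*^2G'^2&3\varphi_*^2G'\\-3H\varphi_*^2G'&6H\end{pmatrix}=6HZ_0\neq0 .\label{jac}
\end{equation}
Consequently
\begin{equation}
\varphi-\varphi_*=O(Y^2+\R),\qquad \kappa-H=O(Y^2+\R).\label{slave}
\end{equation}
Equations (\ref{eh}) and (\ref{eN}) then show that $\partial_t\bar h$, $\partial_tN$ and $\partial_t\bar\beta$ are $O(Y+\R)$. This accounts for $p$, and the other components of $U^\flat$ are algebraic in $Y$, $\varphi$, $q$ and $\bar h$. Together with (\ref{equil}), we obtain
\begin{equation}
\partial_t\bar h,\ U^\flat,\ \M=O(Y+\R).\label{flat}
\end{equation}

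By Eq.~(\ref{S}), the trace-free spatial part of $S$ is $O(Y^2+\R)$ after rescaling. By (\ref{flat}), so is the source in Eq.~(\ref{eE}). Modulo $O(Y^2+\R)$, Eqs.~(\ref{es})-(\ref{eN}) thus become
\begin{gather*}
\partial_t(N-1)=-3H(N-1),\qquad \partial_t\sigma^i{}_j=-3H\sigma^i{}_j,\qquad \partial_t\bar\beta=-2H\bar\beta,\\
\partial_t\bar E=-2H\bar E,\qquad \partial_t\bar B=-2H\bar B,\qquad \partial_t\bar a=-H\bar a-\bar E,
\end{gather*}
and the Maxwell pair behaves like $(\bar E,\bar B)$. It follows that
\begin{equation}
\partial_tY=-H\mathsf DY+O(Y^2+\R),\label{ode}
\end{equation}
where $\mathsf D$ is constant and diagonal. Its entry is $1$ for $\bar a-\bar E/H$, and $2$ or $3$ for the other components.

We now prove global existence. Suppose that $\|W\|_\ell\leq\delta\leq\delta_0$ on $[t_0,T)$. Since $H^\ell$ is an algebra, Eq.~(\ref{ode}) gives
\begin{equation}
\frac{d}{dt}\|Y\|_\ell\leq-(H-C\delta)\|Y\|_\ell+C\|\R\|_\ell .\label{low}
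\end{equation}
Fix $\delta$ so that $C\delta\leq H/8$. Then fix an even $s>\ell+1$ so large that $\vartheta=1/(s-\ell)$ satisfies $\vartheta\Lambda\leq H/4$. This is possible because $\Lambda$ is independent of $s$.

The construction of the reduced data gives $\|W(t_0)\|_s\leq C\varepsilon$. Interpolating between $\|W\|_\ell\leq1$ and (\ref{high}), we find
\begin{equation*}
\|W\|_{\ell+1}\leq C\varepsilon^\vartheta e^{H\tau/4},\qquad\text{and hence}\qquad \|\R\|_\ell\leq C\varepsilon^\vartheta e^{-3H\tau/4}.
\end{equation*}
Integration of (\ref{low}) gives the same bound for $\|Y\|_\ell$. By (\ref{flat}) it also holds for $U^\flat$ and $\partial_t\bar h$. One more integration yields
\begin{equation*}
\|W\|_\ell\leq C\varepsilon^\vartheta\qquad\text{on }[t_0,T),
\end{equation*}
with $C$ independent of $T$ and $t_0$. For small $\varepsilon_0$ the right side is less than $\delta/2$. By continuity and the continuation criterion, the solution exists for all $t\geq t_0$ and satisfies this bound throughout. In particular the eigenvalues of $\mathsf M$ remain near $0$ and $\pm c_L$.

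Estimate (\ref{high}) now holds for all time at every order, with the same $\Lambda$. Interpolating at a sufficiently high order shows that each norm $\|W\|_j$ grows more slowly than any exponential, and that
\begin{equation*}
\|Y\|_j+\|\R\|_j+\|\partial_t\bar h\|_j=O(e^{-Ht/2})\qquad\text{for every }j.
\end{equation*}
Thus $\bar h$ converges in $C^\infty$, and $W$ is bounded in every $H^j$. This proves (i).

The estimates in the proof of (ii) hold with any number of $D$-derivatives. Fix $0<\eta<2$. Since $\R=O(e^{-Ht})$ and $Y^2=O(e^{-Ht})$, Eqs.~(\ref{ode}) and (\ref{flat}) give $Y,U^\flat=O(e^{-\eta Ht/2})$. Return to the constraints (\ref{gauss}) and (\ref{ham}) and to the equations for $N$, $\sigma$ and the electric and magnetic fields. Apart from $e^{-2Ht}\Riem\gamma$, each gradient term in them is $e^{-Ht}$ times a bounded multiple of $U^\flat$ or $DU^\flat$. All their remainders are therefore $O(e^{-\eta Ht})$. Since the relevant entries of $\mathsf D$ are at least $2$, we get
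\begin{equation}
\varphi-\varphi_*,\ \kappa-H,\ N-1,\ \sigma,\ F,\ \widetilde F=O(e^{-\eta Ht})\label{rates}
\end{equation}
in adapted orthonormal frames.

The tangential part of $\nabla A$ is the sum of $\varphi k$ and the spatial derivative of $a$. It differs from $H\varphi_*h$ by $O(e^{-\eta Ht})$. The mixed parts are $-d\varphi-k\cdot a$ and $-d\varphi-k\cdot a-E$, which are $O(e^{-\eta Ht/2})$. The remaining component $y=n^\mu n^\nu\nabla_\mu A_\nu$ is determined by $\mathcal C=0$, and it vanishes on the condensate. Because $\mathcal C$ is a scalar, the spatial vectors $a$, $E$ and the mixed parts enter it at least quadratically. Since $Z_0\neq0$, it follows that $y=O(e^{-\eta Ht})$. The same bound then holds for $X-X_*$, $\nabla X$ and $\M$, and by Eq.~(\ref{S}) for $R_{\mu\nu}-3H^2g_{\mu\nu}$. The Gauss and Codazzi equations, with (\ref{rates}), control the curvature components with at most one normal index. The Ricci tensor determines the others. This proves (ii).

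For (iii), write the tangent of a future causal geodesic as $\mathcal U(n+v)$, with $v$ tangential and $|v|_h\leq1$. If $\lambda$ is the affine parameter, the geodesic equation gives
\begin{equation*}
\frac{dt}{d\lambda}=\frac{\mathcal U}{N},\qquad \frac{d\log\mathcal U}{dt}=-Nk(v,v)-v(N)\leq|dN|_h ,
\end{equation*}
because $k$ is positive definite. The last expression is $O(e^{-Ht})$, so $\mathcal U$ is bounded above. Since $\Sigma$ is compact, the geodesic continues to all values of $t$, and $d\lambda/dt$ is bounded below by a positive constant. This proves (iii).

It remains to construct the data. Put $\varrho=e^{-Ht_0}$, and take $h=\varrho^{-2}\gamma$, $a=0$ and $\widetilde F=0$. Let $e$ be a divergence-free one-form and $\sigma_0$ a symmetric transverse trace-free tensor on $(\Sigma,\gamma)$. With unknown functions $u,w$ and an unknown constant $c$, set
\begin{gather*}
\varphi=\varphi_*+\varrho^2u,\qquad \bar E=\varrho(dw+e),\qquad \bar\sigma=\varrho\sigma_0,\\
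\kappa=H+\varrho^2c+\tfrac12\int_{\varphi_*}^{\varphi}z^2G'(z^2/2)\,dz .
\end{gather*}
Then $2d\kappa=\varphi\,dG$, so Eq.~(\ref{mom}) holds. After division by $\varrho^2$, the first of Eqs.~(\ref{gauss}) and Eq.~(\ref{ham}) depend smoothly on $\varrho$. At $\varrho=0$ they are equivalent, by the entries of (\ref{jac}), to
\begin{align*}
\Delta w+Z_0u+3\varphi_*^2G'c&=0,\\
2\varphi_*\Delta w-|dw+e|^2-|\sigma_0|^2+R_\gamma+12Hc&=0 .
\end{align*}
The first equation determines $u$. For $e=\sigma_0=0$, the substitution $w=-2\varphi_*\log\Omega$ turns the second into
\begin{equation*}
(-4\varphi_*^2\Delta+R_\gamma)\Omega=-12Hc\,\Omega ,
\end{equation*}
which is solved by the positive ground state. Normalize it so that $w$ has mean zero. The linearization of the second equation there is
\begin{equation*}
(\dot w,\dot c)\longmapsto2\varphi_*\Omega^{-2}\dv_\gamma(\Omega^2d\dot w)+12H\dot c .
\end{equation*}
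This is an isomorphism from the product of the mean-zero functions in $H^{s+4}$ with $\mathbb R$ onto $H^{s+2}$. The implicit function theorem gives a solution for all small $\varrho$, $e$ and $\sigma_0$. Eliminating $u$ leaves an equation for $\Delta w$ as a smooth function of $x$ and $dw$, so the solution is smooth. These data have $\varepsilon=O(\varrho)$, which completes the proof of the theorem.

\section{Concluding Remarks and Outlook}

The couplings in (\ref{action}) turn the proposal of Ref.~\cite{C1} into a description of dark energy that is stable under the full field equations. For the example (\ref{example}), the theorem gives inhomogeneous, causally propagating solutions that accelerate forever, although the Lagrangian has no cosmological constant and its mass term has the ordinary sign. Their stress tensor tends to $-3H^2g_{\mu\nu}$. The Maxwell field and the wave function $\psi_{AB}$ decay, whereas the torsion (\ref{torsion}) persists. At late times the dark energy is therefore carried by the potential and the torsion, and not by $\psi_{AB}$.

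The result has several limits. It concerns data near a condensate, so it does not conflict with the loss of hyperbolicity found for other configurations \cite{UCR}. The order $s$ is finite but has not been optimized. The speed $c_L=1$ is excluded because the cones in (\ref{block}) may then meet, and we do not know whether stability fails there. The only other matter included is the Maxwell field, and we do not claim that the example (\ref{example}) reproduces the observed expansion history. It would be of interest to add pressureless matter, and to treat the quartic and quintic generalized Proca interactions, for which the triangular structure used here is not available in the same form.

\begin{thebibliography}{99}
\bibitem{Riess} A. G. Riess \textit{et al}., Astron. J. 116, 1009 (1998).
\bibitem{Perl} S. Perlmutter \textit{et al}., Astrophys. J. 517, 565 (1999).
\bibitem{C1} J. G. Cardoso, \textit{A Local Description of Dark Energy in Terms of Classical Two-Component Massive Spin-One Uncharged Fields on Spacetimes with Torsionful Affinities}, arXiv:1403.2984.
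\bibitem{C2} J. G. Cardoso, Eur. Phys. J. Plus 130, 10 (2015), arXiv:1401.7393.
\bibitem{C3} J. G. Cardoso, arXiv:2303.14755.
\bibitem{Tas} G. Tasinato, JHEP 04, 067 (2014).
\bibitem{Hei} L. Heisenberg, JCAP 05, 015 (2014).
\bibitem{BHK} J. Beltr\'an Jim\'enez, L. Heisenberg and T. S. Koivisto, arXiv:1602.07287.
\bibitem{Ike} T. Ikeda, \textit{Vector-tensor theories in metric-affine geometry}, arXiv:2311.11104.
\bibitem{DF1} A. De Felice, L. Heisenberg, R. Kase, S. Mukohyama, S. Tsujikawa and Y.-l. Zhang, JCAP 06, 048 (2016), arXiv:1603.05806.
\bibitem{DF2} A. De Felice, L. Heisenberg and S. Tsujikawa, Phys. Rev. D 95, 123540 (2017), arXiv:1703.09573.
\bibitem{DF3} A. De Felice, S. Enomoto, N. Hiroshima and A. Naruko, arXiv:2607.11125.
\bibitem{VZ} G. Velo and D. Zwanziger, Phys. Rev. 188, 2218 (1969).
\bibitem{UCR} K. \.I. \"Unl\"ut\"urk, A. Coates and F. M. Ramazano\u{g}lu, \textit{Loss of hyperbolicity and tachyons in generalized Proca theories}, arXiv:2306.03554.
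\bibitem{Pap} G. Papallo, Phys. Rev. D 96, 124036 (2017).
\bibitem{Kov} \'A. D. Kov\'acs, Phys. Rev. D 100, 024005 (2019).
\bibitem{KR} \'A. D. Kov\'acs and H. S. Reall, Phys. Rev. D 101, 124003 (2020).
\bibitem{Fri} H. Friedrich, Commun. Math. Phys. 107, 587 (1986).
\bibitem{Rin} H. Ringstr\"om, Invent. Math. 173, 123 (2008).
\bibitem{RS} I. Rodnianski and J. Speck, J. Eur. Math. Soc. 15, 2369 (2013).
\bibitem{DPSV} C. Deffayet, O. Pujol\`as, I. Sawicki and A. Vikman, JCAP 10, 026 (2010).
\bibitem{Munz} C.-D. Munz \textit{et al}., J. Comput. Phys. 161, 484 (2000).
\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, J. Amer. Math. Soc. 36, 827 (2023).
\bibitem{Hehl} F. W. Hehl \textit{et al}., Rev. Mod. Phys. 48, 393 (1976).
\bibitem{PR} R. Penrose and W. Rindler, \textit{Spinors and Space-Time}, Vol. 1 (Cambridge University Press, Cambridge 1984).
\bibitem{Tay} M. E. Taylor, \textit{Pseudodifferential Operators and Nonlinear PDE}, Section 5.2 (Birkh\"auser, Boston 1991); \textit{Partial Differential Equations III}, Chapter 16 (Springer, New York 1996).
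\end{thebibliography}

\end{document}
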